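\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title[A short proof of vanishing of equivariant distributions]{A short proof of the vanishing of certain equivariant distributions on $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
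\keywords{Wave front set, equivariant distribution, Zariski closure}
\subjclass[2020]{20G25, 22E35, 46F99}

\begin{abstract}
We give a short proof of the vanishing theorem of Aizenbud, Gourevitch and Kemarsky for equivariant distributions with nilpotent wave front set on $p$-adic spherical spaces. We show that the Zariski closure of the support of such a distribution is invariant under the Borel subgroup, and obtain the theorem by comparing the ranks of two matrices. The subgroup does not have to be spherical.
\end{abstract}

\maketitle

\section{Introduction}

Fix a non-Archimedean local field $F$ of characteristic zero, a quasi-split reductive $F$-group $\mathbf G$, and a Borel $F$-subgroup $\mathbf B$ with unipotent radical $\mathbf U$. Let $\mathbf H\subset \mathbf G$ be any closed $F$-subgroup. We write $G,B,U,H$ for the groups of $F$-points, and $\cN\subset\fg^*$ for the nilpotent cone. Fix characters $\psi$ of $U$ and $\chi$ of $H$. For $y\in G$ put $H^y:=yHy^{-1}$ and $\chi^y(g):=\chi(y^{-1}gy)$. To each double coset $\cO\in B\backslash G/H$ attach the subset
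$$\cO_c:=\{y\in\cO \mid \psi=\chi^y \text{ on } U\cap H^y\},$$
and let $Z$ be the union of those $\cO$ for which $\cO_c\neq\cO$. The formula $(u,h)y=uyh^{-1}$ makes $U\times H$ act on $G$, on the space $\cS(G)$ of locally constant compactly supported functions, and on its dual $\cS^*(G)$.

\begin{introthm}[see Section \ref{sec:A}]\label{thm:A}
Let $\xi\in\cS^*(G)$ satisfy $(u,h)\xi=\psi(u)\chi(h)\xi$ for all $(u,h)\in U\times H$. If $WF(\xi)\subset G\times\cN$ and $\Supp(\xi)\subset Z$, then $\xi=0$.
\end{introthm}

When $B\backslash G/H$ is finite and $\psi$ is non-degenerate, this is the main theorem of Aizenbud, Gourevitch and Kemarsky \cite[Theorem A]{AGK}. Our aim is to prove it more simply, and neither of these two assumptions will be needed. The proof rests on the following statement, in which $H$ does not appear.

\begin{introthm}[see Section \ref{sec:B}]\label{thm:B}
Let $\xi\in\cS^*(G)$. Assume that $WF(\xi)\subset G\times\cN$ and that $\Supp(\xi)$ is left $U$-invariant. Then every regular function on $\mathbf G$ that vanishes on $\Supp(\xi)$ vanishes on $B\cdot\Supp(\xi)$.
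\end{introthm}

In other words, a polynomial condition that holds on the support holds on the $B$-orbit of each of its points. Equivariance forces $\psi\chi^y$ to be trivial on $U\cap H^y$ for a dense set of points $y$ of the support. This triviality amounts to an inequality between the ranks of two matrices, so Theorem \ref{thm:B} spreads it over a whole double coset. Such a double coset lies outside $Z$.

\subsection{Applications}
By \cite[Theorem A]{AGS}, the hypothesis on $WF(\xi)$ holds whenever $\xi$ is finite under the Bernstein center. In particular it holds for the Bessel distributions of irreducible representations. The results of \cite{AGK} on Galois pairs, on the group case and on non-vanishing of spherical Bessel functions are deduced there from Theorem \ref{thm:A}, and we do not repeat these deductions.

\subsection{Related results}
The proof in \cite{AGK} is modelled on the Archimedean argument of \cite{AG}. It shows that the sets $\cO_c$ come from algebraic varieties, cuts them into smooth strata, and removes the strata from the support one at a time, in three cases. It quotes the Bernstein--Gelfand--Kazhdan--Zelevinsky vanishing criterion \cite[\S 6]{BZ}, \cite[\S 1.5]{Ber} and two theorems of Aizenbud on wave front sets \cite[Theorems 4.1.2 and 4.1.5]{Aiz}.

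Theorem \ref{thm:B} makes the stratification, the induction and the division into cases unnecessary. We use nothing about the geometry of the double cosets, which is why sphericity drops out. We also quote no theorem on distributions: the two facts that we need, Lemmas \ref{lem:WF} and \ref{lem:dense}, are proved from the definitions.

Several ingredients are not new. The idea of playing conormal directions against the nilpotent cone, together with the observation that a nilpotent functional which kills $\fu$ also kills $\fb$, comes from \cite{AG} and \cite[Lemma 3.1]{AGK}. A similar use of conormal directions appears in \cite[\S 2.2]{JLX}. Lemma \ref{lem:WF} is the hypersurface case of \cite[Theorem 4.1.2]{Aiz}, and holds for the same reason. Theorem \ref{thm:B} is in the spirit of the partial integrability theorem of that paper. Lemma \ref{lem:dense} is a variant of the vanishing criterion above for unipotent stabilizers. Lemma \ref{lem:char} is stated in \cite[\S 2.4]{AGK} for unipotent groups. We need it for all linear algebraic groups, and for this we use the Levi decomposition and the Jacobson--Morozov theorem.

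\section{Preliminaries}

\subsection{Conventions}
\begin{itemize}
\item Algebraic groups and regular functions are defined over $F$. For a group $\mathbf L$, we write $L$ for its $F$-points and $\fl$ for the Lie algebra of $L$.
\item Characters are complex valued and locally constant. We fix a non-trivial character $\beta$ of $F$.
\item Right translations identify the tangent spaces of $G$ with $\fg$ and the cotangent spaces with $\fg^*$. Left translations would give the same set $G\times\cN$.
\item A locally constant function that vanishes on $\Supp(\xi)$ vanishes in a neighborhood of it. Hence $\xi(f)$ depends only on the restriction of $f$ to $\Supp(\xi)$.
\end{itemize}

\subsection{Wave front set}
We use the definition of Heifetz \cite{Hef}, in the form given in \cite[\S 2.2]{AGK}.

\begin{defn}
Let $\xi$ be a distribution on an open subset $\Omega$ of a finite-dimensional $F$-vector space $V$. For $\rho\in\cS(\Omega)$ and $w\in V^*$ put $\widehat{\rho\xi}(w):=\xi(\rho\cdot(\beta\circ w))$. A pair $(x,w_0)\in\Omega\times V^*$ with $w_0\neq0$ lies outside $WF(\xi)$ if there are a non-negative $\rho\in\cS(\Omega)$ with $\rho(x)\neq0$, a neighborhood $W$ of $w_0$ and a constant $c$ such that
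$$\widehat{\rho\xi}(tw)=0\quad\text{for all } w\in W \text{ and all } t\in F \text{ with } |t|>c.$$
On an analytic manifold, $WF(\xi)$ is defined by means of charts.
\end{defn}

Zero covectors are nilpotent, so the convention adopted for them plays no role.

\begin{lem}\label{lem:WF}
Let $\xi$ be a distribution on an $F$-analytic manifold, and let $P$ be an analytic function that vanishes on $\Supp(\xi)$. If $x\in\Supp(\xi)$ and $d_xP\neq0$, then $(x,d_xP)\in WF(\xi)$.
\end{lem}

\begin{proof}
Choose a chart at $x$ in which $P$ is a linear form $w_0$. Suppose that $(x,w_0)\notin WF(\xi)$, and let $\rho$ be as in the definition. Since $w_0$ vanishes on the support, for all $w\in V^*$ and $t\in F^\times$ we have
$$\widehat{\rho\xi}(w)=\widehat{\rho\xi}(w+tw_0)=\widehat{\rho\xi}\bigl(t(w_0+t^{-1}w)\bigr).$$
The last expression is zero when $|t|$ is large. Thus $\widehat{\rho\xi}=0$ and so $\rho\xi=0$. This is impossible, because $x\in\Supp(\xi)$ and $\rho(x)\neq0$.
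\end{proof}

\subsection{Supports of equivariant distributions}\label{subsec:supp}
Put $L:=U\times H$ and $\theta(u,h):=\psi(u)\chi(h)$. The stabilizer of $y\in G$ is the unipotent group
$$L_y=\{(u,y^{-1}uy)\mid u\in U\cap H^y\}.$$
We call $y$ \emph{compatible} if $\theta$ is trivial on $L_y$, that is, if $\psi\chi^y=1$ on $U\cap H^y$.

\begin{lem}\label{lem:dense}
If $\xi\in\cS^*(G)$ is $(L,\theta)$-equivariant, then the compatible points of $S:=\Supp(\xi)$ are dense in $S$.
\end{lem}

\begin{proof}
For a compact open subgroup $K\subset L$, let $S_K$ be the set of $y\in S$ such that $\theta$ is trivial on $K\cap L_y$. We claim that $S_K$ contains a dense open subset of $S$. Given an open set $\Omega\subset G$ that meets $S$, choose $f\in\cS(\Omega)$ with $\xi(f)\neq0$, and average it over the probability Haar measure of $K$:
$$f_K(y):=\int_K\theta(k)^{-1}f(ky)\,dk.$$
Then $\xi(f_K)=\xi(f)\ne0$, so the open subset $\{y\in S\mid f_K(y)\neq0\}$ of $S$ is non-empty. Since $f_K(ky)=\theta(k)f_K(y)$ for $k\in K$, this subset is $K$-invariant and lies in $S_K$. Each of its $K$-orbits meets $\Supp(f)\subset\Omega$. The claim follows.

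The second countable group $L$ has only countably many compact open subgroups, so $\bigcap_KS_K$ is dense in $S$ by Baire's theorem. It remains to check that every unipotent $g\in L$ lies in some $K$. Take any compact open subgroup $K_1$. If $N$ is a high power of the residue characteristic, then $g^N=\exp(N\log g)\in K_1$. Hence $K_0:=\bigcap_{i=0}^{N-1}g^iK_1g^{-i}$ contains $g^N$ and is normalized by $g$, and we can take $K=\bigcup_{i=0}^{N-1}g^iK_0$.
\end{proof}

\subsection{Values of characters on unipotent elements}

\begin{lem}\label{lem:char}
For any linear algebraic group $\mathbf L$ and any character $\theta$ of $L$, there is a linear form $\mu:\fl\to F$ such that $\theta(\exp X)=\beta(\mu(X))$ for all nilpotent $X\in\fl$.
\end{lem}

The proof is in Appendix \ref{app:char}.

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

First note that a nilpotent element of $\fg^*$ which vanishes on $\fu$ vanishes on $\fb$. Indeed, a non-degenerate invariant symmetric form on $\fg$ identifies $\fu^\perp$ with $\fb$ and $\fb^\perp$ with $\fu$, and the nilpotent elements of $\fb$ lie in $\fu$.

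\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $I$ be the ideal of regular functions on $\mathbf G$ that vanish on $S:=\Supp(\xi)$. Take $P\in I$ and $y\in S$. By Lemma \ref{lem:WF}, the covector $d_yP$ is nilpotent. It vanishes on $\fu$, because $Uy\subset S$. Therefore it vanishes on $\fb$.

This says that for each $X\in\fb$ the regular function $XP:y\mapsto d_yP(X)$ again belongs to $I$. Iterating, we see that for $P\in I$ and $y\in S$ the regular function $b\mapsto P(by)$ on $\mathbf B$ vanishes at $1$ together with all its derivatives. Since $\mathbf B$ is connected and $F$ has characteristic zero, this function is zero.
\end{proof}

\begin{rem}
The support itself need not be $B$-invariant. If $\mathbf G$ is a torus, then any locally constant function, viewed as a distribution, satisfies the hypotheses of Theorem \ref{thm:B}.
\end{rem}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

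Let $L=U\times H$ and $\theta$ be as in \S\ref{subsec:supp}, and let $\mu$ be a linear form on $\fl=\fu\oplus\fh$ given by Lemma \ref{lem:char}. For $y\in G$ define linear maps $A_y:\fl\to\fg$ and $\tilde A_y:\fl\to\fg\oplus F$ by
$$A_y(v,w):=v-\Ad(y)w,\qquad \tilde A_y(X):=(A_y(X),\mu(X)).$$
Their matrix entries are regular functions of $y$. The kernel of $A_y$ is the Lie algebra of the unipotent group $L_y$, so $L_y=\exp(\ker A_y)$. Since $\beta$ is non-trivial and $\mu(\ker A_y)$ is either $0$ or $F$, we get
\begin{equation}\label{eq:rank}
y\text{ is compatible}\iff\mu(\ker A_y)=0\iff\rk\tilde A_y\leq\rk A_y.
\end{equation}
Moreover, $\rk A_y=\dim(\fu+\Ad(y)\fh)$ is constant on each coset $By$, because $B$ normalizes $\fu$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose that $\xi\neq0$. We will find a point of $S:=\Supp(\xi)$ outside $Z$.

By Lemma \ref{lem:dense}, the set $S$ contains compatible points. Among them choose a point $x$ for which $r:=\rk A_x$ is maximal. By \eqref{eq:rank}, all minors of $\tilde A_y$ of size $r+1$ vanish at the compatible points of $S$. By density they vanish on $S$, and by Theorem \ref{thm:B} they vanish on $Bx$. Hence
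$$\rk\tilde A_{bx}\leq r=\rk A_{bx}\quad\text{for all }b\in B.$$
Thus every $bx$ is compatible, which means that
$$\psi(bub^{-1})\,\chi^x(u)=1\quad\text{for all }b\in B\text{ and }u\in U\cap H^x.$$

For fixed $u$ we can make $bub^{-1}$ tend to $1$, by letting $b$ run along a strictly dominant cocharacter defined over $F$. Hence $\chi^x(u)=1$, and then $\psi(bub^{-1})=1$ for every $b$. Now for $y=bxh$ with $b\in B$ and $h\in H$ we have $U\cap H^y=b(U\cap H^x)b^{-1}$ and $\chi^y(bub^{-1})=\chi^x(u)$. So both $\psi$ and $\chi^y$ are trivial on $U\cap H^y$. Therefore $\cO:=BxH$ satisfies $\cO_c=\cO$, and $x\notin Z$.
\end{proof}

\begin{rem}
Compatibility is the condition $\psi=(\chi^y)^{-1}$ on $U\cap H^y$, whereas $\cO_c$ is defined by $\psi=\chi^y$. The last paragraph of the proof is needed only to remove this difference of sign.
\end{rem}

\appendix
\section{Proof of Lemma \ref{lem:char}}\label{app:char}

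Suppose first that $\mathbf L$ is unipotent. By the self-duality of $F$, it is enough to show that $\theta\circ\exp$ is an additive character of $\fl$. This is clear if $\fl$ is abelian. Otherwise, the last non-zero term of the lower central series contains a non-zero bracket $C=[X,Y]$, and $C$ is central. For $t\in F$, the element $\exp(tC)$ is then the commutator of $\exp(tX)$ and $\exp(Y)$, so $\theta$ is trivial on $\exp(FC)$. Hence $\theta$ descends to the unipotent group with Lie algebra $\fl/FC$, and we conclude by induction on the dimension.

In general, the Levi decomposition \cite{Mos} writes the identity component of $\mathbf L$ as $\mathbf M\ltimes\mathbf R$ over $F$, with $\mathbf M$ reductive and $\mathbf R$ unipotent. Define $\mu$ on $\fr$ by the first case, and extend it by zero on $\fm$. Let $X\in\fl$ be nilpotent, and write $X=Y+Y'$ with $Y\in\fm$ and $Y'\in\fr$. Then $Y$ is nilpotent, and $FY+\fr$ is the Lie algebra of a unipotent subgroup. Applying the first case to this subgroup, we get
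$$\theta(\exp X)=\theta(\exp Y)\,\theta(\exp Y')=\theta(\exp Y)\,\beta(\mu(X)).$$
By the Jacobson--Morozov theorem \cite[Ch.~VIII, \S 11]{Bou}, the element $\exp Y$ lies in the image of a homomorphism $SL_2(F)\to M$. Since $SL_2(F)$ is perfect, $\theta(\exp Y)=1$. \qed

\begin{thebibliography}{AGK}

\bibitem[Aiz]{Aiz} A. Aizenbud, \emph{A partial analog of the integrability theorem for distributions on $p$-adic spaces and applications}, Israel J. Math. \textbf{193} (2013), 233--262.

\bibitem[AG]{AG} A. Aizenbud and D. Gourevitch, \emph{Vanishing of certain equivariant distributions on spherical spaces}, Math. Z. \textbf{279} (2015), 745--751.

\bibitem[AGK]{AGK} A. Aizenbud, D. Gourevitch and A. Kemarsky, \emph{Vanishing of certain equivariant distributions on $p$-adic spherical spaces, and nonvanishing of spherical Bessel functions}, Int. Math. Res. Not. IMRN (2015), no.~18, 8471--8483; arXiv:1404.3383.

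\bibitem[AGS]{AGS} A. Aizenbud, D. Gourevitch and E. Sayag, \emph{$\mathfrak z$-finite distributions on $p$-adic groups}, Adv. Math. \textbf{285} (2015), 1376--1414; arXiv:1405.2540.

\bibitem[Ber]{Ber} J. Bernstein, \emph{$P$-invariant distributions on $GL(N)$ and the classification of unitary representations of $GL(N)$ (non-Archimedean case)}, in: Lie group representations II, Lecture Notes in Math. \textbf{1041}, Springer, 1984, 50--102.

\bibitem[BZ]{BZ} J. Bernstein and A. Zelevinsky, \emph{Representations of the group $GL(n,F)$, where $F$ is a non-Archimedean local field}, Russian Math. Surveys \textbf{31} (1976), no.~3, 1--68.

\bibitem[Bou]{Bou} N. Bourbaki, \emph{Lie groups and Lie algebras, Chapters 7--9}, Springer, 2005.

\bibitem[Hef]{Hef} D. B. Heifetz, \emph{$p$-adic oscillatory integrals and wave front sets}, Pacific J. Math. \textbf{116} (1985), 285--305.

\bibitem[JLX]{JLX} D. Jiang, Z. Li and G. Xi, \emph{Uniqueness of the Ginzburg--Rallis model: the $p$-adic case}, arXiv:2305.19281.

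\bibitem[Mos]{Mos} G. D. Mostow, \emph{Fully reducible subgroups of algebraic groups}, Amer. J. Math. \textbf{78} (1956), 200--221.

\end{thebibliography}

\end{document}
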